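\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath,url}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\powser}[1]{[\![#1]\!]}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lat}{\mathbb{L}}
\newcommand{\qz}{\mathbb{T}}
\newcommand{\Sect}{\mathcal{O}}
\newcommand{\Loops}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
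\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\pser}{\langle p\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Level}{Level}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Level structures and torsion in Morava $E$-theory]{Level structures and the torsion in the Morava $E$-theory of abelian groups modulo transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huan and Stapleton showed that the Morava $E$-cohomology of the iterated free loop space of the classifying space of a finite abelian $p$-group, taken modulo transfers and then modulo torsion, is the ring of functions on a scheme of level structures. We describe what is lost in the second quotient. The torsion is killed by $p$, it is carried by components of Igusa type, and its rank over $E^0/p$ is given by a closed formula. It is a free $E^0/p$-module if and only if $p=2$, or the height is $1$, or the group has rank at most $3$.
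\end{abstract}

\maketitle

\section{Introduction}

Quotients by transfer ideals connect Morava $E$-theory to moduli problems for the universal deformation formal group $\G$. For symmetric groups the connection is exact: Strickland \cite{Str98} proved that $E^0(B\Sigma_{p^k})/I_{Tr}$ is a free $E^0$-module and that it classifies subgroup schemes of $\G$. For a finite abelian $p$-group $A$, the matching moduli problem is Drinfeld's scheme of level structures \cite{Dri74}, which Ando, Hopkins, and Strickland used to describe power operations \cite{AHS04}. Here the connection is not exact. One obtains $\Level(A^*,\G)$ from $E^0(BA)/I_{Tr}$ only after dividing by the torsion. Huan and Stapleton \cite{HS20} extended this description to the $h$-fold free loop space $\Loops^hBA$ and the $p$-divisible group $\G\oplus(\Q_p/\Z_p)^h$, again modulo torsion, and asked when the torsion vanishes \cite[Remark 5.3]{HS20}.

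Two general facts about this torsion are known. Hahn \cite[Appendix A]{BS17} showed that, for fixed $A$, the exponent of the torsion in $E^0(BA)/I_{Tr}$ is bounded independently of the height. Barthel and Stapleton \cite{BS20} answered the question of Huan and Stapleton by showing that this torsion is nonzero whenever $A$ is not cyclic. In this paper we find its exponent, its rank, and its support. We also decide exactly when it is free over $E^0/p$. In those cases, which include every group and every height at the prime $2$, this determines the quotient by the transfer ideal as an $E^0$-module.

We now fix the notation needed for the main result. Let $E$ have height $n\geq 1$, so that $E^0\cong W(\kappa)\powser{u_1,\ldots,u_{n-1}}$ for a perfect field $\kappa$ of characteristic $p$. Let $\lat'=\Z_p^h$ and let $\qz'$ be its Pontryagin dual. For a homomorphism $f\colon\lat'\to A$, let $I_{\cF_f}\subseteq E^0(BA)$ be the ideal generated by transfers from the proper subgroups of $A$ that contain $\im f$. Taking $f=0$ gives $I_{Tr}$. Let $\Level_{f^*}(A^*,\G\oplus\qz')$ be the scheme of homomorphisms $A^*\to\G\oplus\qz'$ whose second component is $f^*$ and whose restriction to $\ker(f^*)$ is a level structure on $\G$. The main theorem of \cite{HS20} is an exact sequence
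\begin{equation}\label{eq:HS}
0\longrightarrow T_f\longrightarrow E^0(BA)/I_{\cF_f}\longrightarrow \Sect_{\Level_{f^*}(A^*,\G\oplus\qz')}\longrightarrow 0,
\end{equation}
in which $T_f$ is the ideal of $p$-power torsion elements. Write $\binom{r}{s}_p$ for the number of $s$-dimensional subspaces of $\F_p^r$, and set
\[
t_n(r)=\sum_{s=2}^{r}\binom{r}{s}_{p}\binom{s+p-2}{s}\prod_{i=1}^{r-s}(p^n-p^i).
\]

\begin{thm}\label{thm:main}
Let $r$ be the rank of $A/\im f$ and let $m=(|A|/p^r)^n$.
\begin{enumerate}
\item The ideal $T_f$ is killed by $p$.
\item The rank of $T_f$ over the domain $E^0/p$ is $m\,t_n(r)$, and $T_f=0$ if and only if $r\leq1$.
\item If $p=2$, or $n=1$, or $r\leq 3$, then there is an isomorphism of $E^0$-modules
\[
E^0(BA)/I_{\cF_f}\cong \Sect_{\Level_{f^*}(A^*,\G\oplus\qz')}\oplus (E^0/p)^{\oplus m\,t_n(r)}.
\]
\item In all remaining cases $T_f$ contains a nonzero element killed by $u_1$. In particular, it is not free over $E^0/p$.
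\end{enumerate}
\end{thm}

The formula for $t_n(r)$ has a geometric source. For an $\F_p$-vector space $U$ of dimension less than $n$, let $\Ig(U)$ be the scheme of homomorphisms $\phi\colon U\to\G$ such that $(0,\phi)\colon\Z/p\oplus U\to\G$ is a level structure. It is a regular scheme of characteristic $p$. The ring $E^0(BA)/I_{\cF_f}$ is finite and free over the ring in the next theorem, for $V=\ker(f^*)[p]$.

\begin{thm}\label{thm:components}
Let $V$ be an $\F_p$-vector space of dimension $r$. The irreducible components of $\Spec(E^0(BV^*)/I_{Tr})$ are
\begin{itemize}
\item $\Level(V,\G)$, with multiplicity one, if $r\leq n$; and
\item $\Ig(V/K)$, with multiplicity $\binom{s+p-2}{s}$, for each subspace $K\subseteq V$ of dimension $s\geq 2$ and codimension less than $n$.
\end{itemize}
The ring $E^0(BV^*)/I_{Tr}$ is reduced if and only if $p=2$ or $r\leq 1$.
\end{thm}

The exponent is found using an element of the Burnside ring. The rank and the components are computed at the generic point of $E^0/p$, where $\G$ has height $1$. This step is an algebraic form of the reduction to $K$-theory in \cite{BS20}. As in \cite{Str98}, we prove freeness by showing that the fiber over the closed point is no larger than the generic rank. For us this is a problem about the ideal generated by the $(p^n-1)$st powers of all $\F_p$-linear forms. We solve it with leading monomials when $p=2$, and with logarithmic forms when $r\leq 3$. Part (4) comes from an explicit product of Euler classes.

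We do not determine the isomorphism type of $T_f$ in the range of part (4). Parts (1) and (2) and Theorem \ref{thm:components} hold in that range as well.

\section{Recollections and reductions}\label{sec:recol}

We collect the facts about level structures and transfers that will be used, and we reduce the study of $T_f$ to elementary abelian groups.

Set $q=p^n$ and $R=E^0/p$. Choose a coordinate $x$ on $\G$ and the generators $u_i$ so that
\begin{equation}\label{eq:pseries}
[p](x)\equiv u_ix^{p^i} \pmod{p,u_1,\ldots,u_{i-1},x^{p^i+1}}\qquad (1\leq i\leq n),
\end{equation}
where $u_n$ is a unit. Let $\pser(x)=[p](x)/x$, and let $P(X)\in E^0[X]$ be the Weierstrass polynomial of $[p](X)$. It is monic of degree $q$.

By \cite[Proposition 5.12]{HKR00}, the finite free $E^0$-algebra $E^0(BA)$ is the ring of functions on $\Hom(A^*,\G)$. The Euler class $x_v$ of $v\in A^*$ is the coordinate of the image of $v$. All of our rings are finite over $E^0$, and we use $\Spec$ in place of $\Spf$ when we need points other than the closed one.

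For an $\F_p$-vector space $U$, the scheme $\Level(U,\G)$ is the closed subscheme of $\Hom(U,\G)$ on which $\prod_{u\in U}(X-x_u)$ divides $P(X)$. Let $D_U$ be its ring of functions.

\begin{prop}[{\cite[Proposition 4.3 and its proof]{Dri74}, \cite[Section 7]{Str97}}]\label{prop:drinfeld}
Let $e_1,\ldots,e_j$ be a basis of $U$, and let $U'$ be the span of $e_1,\ldots,e_{j-1}$. If $1\leq j\leq n$, then $D_U$ is a regular local ring, $x_{e_1},\ldots,x_{e_j}$ are part of a regular system of parameters, and $D_U$ is obtained from $D_{U'}$ by adjoining a root $x_{e_j}$ of the monic polynomial $P(X)/\prod_{u\in U'}(X-x_u)$. If $j>n$, then $D_U=0$.
\end{prop}

In particular, $D_U$ is free over $E^0$ of rank $d_n(j)=\prod_{i=0}^{j-1}(q-p^i)$, and $D_{\Z/p}=E^0\powser{x}/\pser(x)$.

Given $f\colon\lat'\to A$, put $V=\ker(f^*)[p]\subseteq A^*$. Its dimension is the rank $r$ of $A/\im f$. The maximal proper subgroups containing $\im f$ are the kernels of the nonzero $v\in V$. Restriction to $\ker v$ is surjective in $E$-cohomology, so the image of the transfer from $\ker v$ is the ideal generated by $\Tr_{\ker v}^A(1)$. This class is $\pser(x_v)$ by \cite[Proposition 4.2]{Qui71}. Therefore
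\begin{equation}\label{eq:generators}
I_{\cF_f}=\big(\pser(x_v): 0\neq v\in V\big).
\end{equation}

\begin{remark}
By \eqref{eq:generators}, the ring $E^0(BA)/I_{\cF_f}$ classifies the homomorphisms $A^*\to\G\oplus\qz'$ over $f^*$ whose restriction to every subgroup of order $p$ is a level structure. Kottwitz and Wake \cite[Section 1.4]{KW17} discuss a condition of this kind for general $p$-divisible groups, and point out that it does not give a flat scheme for $\mu_p\times\mu_p$.
\end{remark}

Fix a basis $e_1,\ldots,e_r$ of $V$ and write $x_i=x_{e_i}$. Let $M_V=E^0(BV^*)$ and
\[
Q_V=M_V/I_{Tr}=E^0\powser{x_1,\ldots,x_r}/\big(\pser(x_v):0\neq v\in V\big),
\]
and let $T_V\subseteq Q_V$ be the torsion ideal. The case $h=0$ of \eqref{eq:HS}, which goes back to \cite[Section 7]{AHS04}, says that $Q_V/T_V=D_V$. For $v=\sum v_ie_i$ we write $\ell_v=\sum v_ix_i$, regarded as a linear form over $\F_p$. It is the linear term of $x_v$ modulo $p$.

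\begin{prop}\label{prop:reduction}
The ring $E^0(BA)/I_{\cF_f}$ is a free $Q_V$-module of rank $m=(|A|/p^r)^n$. Consequently $T_f\cong T_V^{\oplus m}$, and \eqref{eq:HS} splits as a sequence of $E^0$-modules.
\end{prop}

\begin{proof}
The inclusion $V\subseteq A^*[p]$ is split, and $A^*[p]\subseteq A^*$ is a sum of inclusions $\Z/p\subseteq\Z/p^k$. The latter induce the maps $x\mapsto[p^{k-1}](x)$, which are finite and free by Weierstrass preparation. Thus $E^0(BA)$ is free over $M_V$, and comparing ranks over $E^0$ shows that its rank is $m$. By \eqref{eq:generators}, we have $E^0(BA)/I_{\cF_f}=E^0(BA)\otimes_{M_V}Q_V$. Hence the torsion submodule is $T_V^{\oplus m}$, and the quotient by it is the free $E^0$-module $D_V^{\oplus m}$.
\end{proof}

We will use the following elementary fact several times.

\begin{lemma}\label{lem:span}
The $(p-1)$st powers of the linear forms in $\F_p[x_1,\ldots,x_s]$ span the space of forms of degree $p-1$.
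\end{lemma}

\begin{proof}
We have $(\sum t_ix_i)^{p-1}=\sum_{|\alpha|=p-1}\binom{p-1}{\alpha}t^\alpha x^\alpha$. The multinomial coefficients are nonzero modulo $p$, and the monomials $t^\alpha$ are linearly independent as functions on $\F_p^s$. So a linear functional that kills all of these powers kills every $x^\alpha$.
\end{proof}

\section{The exponent}\label{sec:exponent}

In this section we show that $p$ kills the torsion. The idea is to find a class that is congruent to $p$ modulo the transfer ideal and that annihilates the transfer ideal.

Recall from \cite[Theorems C and D]{HKR00} that the character map embeds $E^0(BA)$ in a ring of functions on $\Hom(\Z_p^n,A)$. For $H\subseteq A$, the character of $\Tr_H^A(1)$ takes the value $|A/H|$ at $\alpha$ if $\im\alpha\subseteq H$, and the value $0$ otherwise. For a subspace $K\subseteq V$, let $K^\perp\subseteq A$ be the common kernel of its elements. Define
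\[
\zeta=\sum_{k=0}^{r}(-1)^kp^{(k-1)(k-2)/2}\sum_{K\subseteq V,\ \dim K=k}\Tr_{K^\perp}^A(1)\in E^0(BA).
\]
This class comes from $p$ times one of the idempotents of the rational Burnside ring of $V^*$ given by the formula of Gluck \cite{Glu81} and Yoshida \cite{Yos83}. For $r=2$ and $n=1$, it appears as a relation in \cite[Section 2]{BS20}.

\begin{prop}\label{prop:exponent}
We have $\zeta\equiv p \pmod{I_{\cF_f}}$ and $\zeta I_{\cF_f}=0$. Consequently $pT_f=0$.
\end{prop}

\begin{proof}
The term $k=0$ is $p$ and all other terms lie in $I_{\cF_f}$. Given $\alpha\colon\Z_p^n\to A$, let $s$ be the dimension of $\{v\in V: v\alpha=0\}$. Since $|A/K^\perp|=p^k$, the value of the character of $\zeta$ at $\alpha$ is
\[
p\sum_{k=0}^{s}(-1)^kp^{k(k-1)/2}\binom{s}{k}_p=p\prod_{i=0}^{s-1}(1-p^i),
\]
by the Gaussian binomial theorem. This vanishes if $s>0$. If $s=0$, then the characters of all of the generators $\Tr_{\ker v}^A(1)$ of $I_{\cF_f}$ vanish at $\alpha$. Hence $\zeta I_{\cF_f}=0$.

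Now suppose that $y\in E^0(BA)$ and $p^Ny\in I_{\cF_f}$. Then $p^N\zeta y=0$, and so $\zeta y=0$ because $E^0(BA)$ is torsion-free. Thus $py=(p-\zeta)y\in I_{\cF_f}$.
\end{proof}

\begin{cor}\label{cor:gluing}
There is an isomorphism of rings $Q_V\cong D_V\times_{D_V/p}Q_V/p$ and an isomorphism of $R$-modules $Q_V/p\cong D_V/p\oplus T_V$. In particular, $T_V$ is free over $R$ if and only if $Q_V/p$ is.
\end{cor}

\begin{proof}
If $py\in T_V$, then $y\in T_V$ and so $py=0$. Thus $T_V\cap pQ_V=0$, which gives the first isomorphism. The second is the reduction modulo $p$ of the splitting $Q_V\cong D_V\oplus T_V$. Finally, $D_V/p$ is free, and a summand of a finite free module over the local ring $R$ is free.
\end{proof}

\section{The components}\label{sec:components}

We now study $Q_V/p$ over the generic point of $R$. This yields the rank of $T_V$ and the list of components.

\begin{definition}
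Let $U$ be an $\F_p$-vector space of dimension $j<n$. Define $\Ig(U)$ to be the closed subscheme of $\Hom(U,\G)$ on which $\prod_{u\in U}(X-x_u)^p$ divides $P(X)$.
\end{definition}

This agrees with the description in the introduction. These schemes are local analogues of the Igusa varieties of \cite{KM85,HT01}.

\begin{lemma}\label{lem:igusa}
The ring of functions on $\Ig(U)$ is a regular local $R$-algebra that is free over $R$ of rank $\prod_{i=1}^{j}(q-p^i)$.
\end{lemma}

\begin{proof}
The ring is $D_{\Z/p\oplus U}/(x_0)$, where $x_0$ is the Euler class of the generator of $\Z/p$. By Proposition \ref{prop:drinfeld}, it is regular, and it is free of the stated rank over $D_{\Z/p}/(x_0)=R$.
\end{proof}

Let $\Omega$ be an algebraic closure of the fraction field of $R$, and let $\cH=\Spec\Omega[x]/P(x)$ be the base change of $\G[p]$ to $\Omega$. By \eqref{eq:pseries}, its identity component is $\cH^0=\Spec\Omega[x]/x^p$. Since $\Omega$ is algebraically closed, $\cH\cong\cH^0\times\cH(\Omega)$ with $\cH(\Omega)\cong\F_p^{n-1}$. In particular, every root of $P$ in $\Omega$ has multiplicity $p$.

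The points of $\Spec(\Omega\otimes_{E^0} M_V)=\Hom(V,\cH)$ are the linear maps $\phi\colon V\to\cH(\Omega)$. Let $Q_\phi$ be the localization of $\Omega\otimes_{E^0} Q_V$ at $\phi$.

\begin{lemma}\label{lem:local}
Let $K=\ker\phi$ and $s=\dim K$. The ideal $\fn=(x_v:v\in K)$ satisfies $\fn^{p-1}=0$ in $Q_\phi$, and
\[
\dim_\Omega Q_\phi=p^{r-s}\binom{s+p-2}{s}.
\]
\end{lemma}

\begin{proof}
Choose the basis of $V$ so that $e_1,\ldots,e_s$ span $K$. The component of $\Hom(V,\cH)$ at $\phi$ is a translate of $\Hom(V,\cH^0)$. Its ring of functions is $\Omega[z_1,\ldots,z_r]/(z_1^p,\ldots,z_r^p)$, where $z_i=x_i$ for $i\leq s$. In this ring $\fn=(z_1,\ldots,z_s)$.

The function $\pser(x)$ on $\cH$ is a unit multiple of $P(x)/x$. It vanishes on each component other than $\cH^0$, because $x$ is invertible there. On $\cH^0$ it is a unit multiple of $x^{p-1}$. Hence $Q_\phi$ is the quotient by the elements $x_v^{p-1}$ with $0\neq v\in K$. These lie in $\fn^{p-1}$, and $x_v^{p-1}\equiv\ell_v^{p-1}\pmod{\fn^p}$. By Lemma \ref{lem:span} and Nakayama's lemma they generate $\fn^{p-1}$. There are $\binom{s+p-2}{s}$ monomials of degree at most $p-2$ in $s$ variables.
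\end{proof}

For a subspace $K\subseteq V$ of codimension less than $n$, let $Y_K\subseteq\Spec M_V$ be the image of $\Ig(V/K)$ under precomposition with $V\to V/K$. It is an integral closed subscheme by Lemma \ref{lem:igusa}. Set $N_n(r)=d_n(r)+t_n(r)$.

\begin{prop}\label{prop:rank}
The irreducible components of $\Spec(Q_V/p)$ are the $Y_K$, and their generic points are exactly the primes lying over $(0)\subset R$. The multiplicity of $Y_K$ is $\binom{s+p-2}{s}$, where $s=\dim K$. The ranks of $Q_V/p$ and $T_V$ over $R$ are $N_n(r)$ and $t_n(r)$.
\end{prop}

\begin{proof}
Modulo $p$, the series $\pser(x)$ is divisible by $x$, so $\pser(x_v)^2=0$ in $M_V/p$. Thus $Q_V/p$ and $M_V/p$ have the same prime ideals. Since $M_V/p$ is finite and free over $R$, its minimal primes are the primes over $(0)$, and each of them is the image of some $\phi$. Every root of $P$ has multiplicity $p$, so $\phi$ is an $\Omega$-point of $Y_K$ if and only if $\ker\phi=K$. This proves the first sentence and shows that the $Y_K$ are distinct.

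The number of $\phi$ with kernel $K$ is $\prod_{i=0}^{r-s-1}(p^{n-1}-p^i)$. By Lemma \ref{lem:local}, together they contribute
\[
\binom{s+p-2}{s}\prod_{i=1}^{r-s}(q-p^i)
\]
to the rank of $Q_V/p$. Dividing by the degree of $Y_K$ over $R$ gives the multiplicity. The displayed number is zero when $r-s\geq n$, so we may sum it over all $K$. The subspaces with $s\geq2$ contribute $t_n(r)$. For $r\geq1$, those with $s\leq1$ contribute
\[
\big((q-p^r)+(p^r-1)\big)\prod_{i=1}^{r-1}(q-p^i)=d_n(r),
\]
and the case $r=0$ is clear. The rank of $T_V$ now follows from Corollary \ref{cor:gluing}.
\end{proof}

\section{Powers of linear forms}\label{sec:linear}

The purpose of this section is to prove that $T_V$ is free when $p=2$ or $r\leq3$. Let $\Lambda=\F_p[x_1,\ldots,x_r]$, let $\fm=(x_1,\ldots,x_r)$, and let $\fa\subseteq\Lambda$ be the ideal generated by the $(q-1)$st powers of all linear forms.

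\begin{lemma}\label{lem:criterion}
Suppose that $\Lambda/\fa$ is spanned by a set of at most $N_n(r)$ monomials. Then these monomials form a basis of $Q_V/p$ over $R$, and $T_V$ is free over $R$.
\end{lemma}

\begin{proof}
By \eqref{eq:pseries}, we have $\kappa\otimes_{E^0} Q_V=\kappa\powser{x_1,\ldots,x_r}/(x_v^{q-1}:v\neq0)$. The lowest degree term of $x_v^{q-1}$ is $\ell_v^{q-1}$, so the associated graded ring of this Artinian local ring is a quotient of $\kappa\otimes\Lambda/\fa$. The monomials therefore span $\kappa\otimes_{E^0} Q_V$, and they generate $Q_V/p$ by Nakayama's lemma. A generating set of a module over a domain whose size is at most the rank is a basis. Now apply Proposition \ref{prop:rank} and Corollary \ref{cor:gluing}.
\end{proof}

We begin with the prime $2$.

\begin{definition}
Given a monomial $x_1^{b_1}\cdots x_r^{b_r}$, define $j_0=0$, and define $j_i=j_{i-1}+1$ if $b_i\geq2^{j_{i-1}}$ and $j_i=j_{i-1}$ otherwise. The monomial is \emph{admissible} if $b_i<2^n-2^{j_{i-1}}$ for all $i$.
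\end{definition}

\begin{prop}\label{prop:two}
If $p=2$, then the admissible monomials form a basis of $Q_V/2$ over $R$, and $T_V$ is free over $R$.
\end{prop}

\begin{proof}
Order the monomials lexicographically with $x_r>\cdots>x_1$. Let $0\leq j<n$ and $i_1<\cdots<i_j<i$. The ideal $\fa$ contains
\[
\sum_{t\in\F_2^j}\Big(x_i+\sum_{a=1}^jt_ax_{i_a}\Big)^{2^n-1}
=\sum_{t\in\F_2^j}\ \prod_{b=0}^{n-1}\Big(x_i^{2^b}+\sum_{a=1}^jt_ax_{i_a}^{2^b}\Big).
\]
When the product is expanded, a term survives the sum over $t$ exactly when it involves every $t_a$. So this element is the sum of the distinct monomials obtained by distributing the exponents $1,2,\ldots,2^{n-1}$ among $x_i,x_{i_1},\ldots,x_{i_j}$ in such a way that each $x_{i_a}$ receives at least one of them. Its leading monomial is
\begin{equation}\label{eq:leading}
x_{i_1}x_{i_2}^2\cdots x_{i_j}^{2^{j-1}}x_i^{2^n-2^j}.
\end{equation}

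Suppose that $j_{i-1}=a<n$. Among the values $b_i<2^n-2^a$, there are $2^a$ that give $j_i=a$ and $2^n-2^{a+1}$ that give $j_i=a+1$. In particular, the sequence $(j_i)$ stays below $n$ for as long as the admissibility inequalities hold.

Take a monomial that is not admissible. Let $i$ be the first index at which the inequality fails, let $j=j_{i-1}<n$, and let $i_1<\cdots<i_j$ be the earlier indices at which the sequence increases. Then the monomial is divisible by \eqref{eq:leading}. It follows that the admissible monomials span $\Lambda/\fa$.

By the count above, the number of admissible monomials with $j_r=j$ is
\[
\prod_{i=1}^{j}(2^n-2^i)\sum_{k_0+\cdots+k_j=r-j}2^{k_1+2k_2+\cdots+jk_j}=\binom{r}{j}_2\ \prod_{i=1}^{j}(2^n-2^i),
\]
where $k_a$ is the number of indices $i$ with $j_{i-1}=j_i=a$. The sum over $j$ is $N_n(r)$, as computed in the proof of Proposition \ref{prop:rank}. Lemma \ref{lem:criterion} finishes the proof.
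\end{proof}

Now let $p$ be arbitrary and $r\geq2$. We will compare $\fa$ with a complete intersection. Let $\mathcal{A}$ be a set of representatives for the nonzero linear forms up to scalars. For a subspace $W$ of linear forms of dimension $k\geq1$, put $\Delta_W=\prod_{\ell\in\mathcal{A}\cap W}\ell^{p-1}$.

The polynomial $\Pi_W(X)=\prod_{w\in W}(X-w)$ involves only the powers $X^{p^i}$, and its derivative is the constant $\pm\Delta_W$. Expanding $\Pi_W'/\Pi_W=\sum_{w}(X-w)^{-1}$ in powers of $X^{-1}$ shows that $\sum_ww^a$ is $0$ for $0<a<p^k-1$ and is $\pm\Delta_W$ for $a=p^k-1$. Also $|\mathcal{A}\cap W|\equiv1\pmod p$. Therefore
\begin{equation}\label{eq:powersums}
\sum_{\ell\in\mathcal{A}\cap W}\ell^{p^i-1}=
\begin{cases}1& i=0,\\ 0&0<i<k,\\ \pm\Delta_W& i=k.\end{cases}
\end{equation}

Take $W$ to be the space of all linear forms. By induction on $n$, the remainder of $X^q$ on division by $\Pi_W$ has the form $\sum_{i<r}c_iX^{p^i}$, with $c_i\in\Lambda$ homogeneous of degree $q-p^i$. Thus
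\begin{equation}\label{eq:remainder}
\ell^{q-1}=\sum_{i=0}^{r-1}c_i\ell^{p^i-1}\qquad(\ell\in\mathcal{A}),
\end{equation}
and $\fc=(c_0,\ldots,c_{r-1})$ contains $\fa$. If $n<r$, then $c_n=1$. If $n\geq r$, then $\fc$ has finite colength and is generated by $r$ forms of positive degree, which must be a regular sequence. In both cases
\begin{equation}\label{eq:colength}
\dim\Lambda/\fc=\prod_{i=0}^{r-1}(q-p^i)=d_n(r).
\end{equation}

Let $F$ be the free graded $\Lambda$-module with basis $\epsilon_0,\ldots,\epsilon_{r-1}$, where $\deg\epsilon_i=1-p^i$. Define
\[
\omega_\ell=\sum_{i=0}^{r-1}\ell^{p^i-1}\epsilon_i,\qquad C=F\Big/\sum_{\ell\in\mathcal{A}}\Lambda\omega_\ell.
\]
By \eqref{eq:remainder}, the assignment $\epsilon_i\mapsto c_i$ induces a surjection $C\to\fc/\fa$. By \eqref{eq:powersums}, we have $\sum_\ell\omega_\ell=\epsilon_0$, so $\epsilon_0=0$ in $C$.

One may think of $\omega_\ell$ as the logarithmic form $d\ell/\ell$. The resolution in the next lemma is then the one found by Dolgachev \cite{Dol07} for hyperplane arrangements. We include the short proof.

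\begin{lemma}\label{lem:depth}
The module $C$ has projective dimension at most $2$. If $r\geq3$, it has no nonzero submodule of finite length.
\end{lemma}

\begin{proof}
Write $\ell=\sum_kt_k(\ell)x_k$. Then $\ell\omega_\ell=\sum_kt_k(\ell)x_k\omega_{x_k}$. The elements $x_k\omega_{x_k}$ are linearly independent over $\Lambda$ because the Moore determinant $\det(x_k^{p^i})$ is nonzero. So $\sum a_\ell\omega_\ell=0$ if and only if $\sum_\ell t_k(\ell)a_\ell/\ell=0$ for all $k$. Considering the pole along each $\ell$ shows that this forces $\ell$ to divide $a_\ell$. The module of relations among the $\omega_\ell$ is therefore isomorphic to $\Lambda\otimes\ker(\F_p^{\mathcal{A}}\to\F_p^r)$, which is free. The second claim follows from the Auslander--Buchsbaum formula.
\end{proof}

\begin{prop}\label{prop:three}
If $r\leq3$, then $T_V$ is free over $R$.
\end{prop}

\begin{proof}
If $r\leq1$, then $Q_V=D_V$ and $T_V=0$. Otherwise, by Lemma \ref{lem:criterion} and \eqref{eq:colength}, it suffices to show that $\dim\fc/\fa\leq t_n(r)$. If $r=2$, then Lemma \ref{lem:span} gives $C\cong\Lambda/\fm^{p-1}$, which has dimension $\binom p2=t_n(2)$.

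Assume that $r=3$. Lemma \ref{lem:span} gives $C/\Lambda\epsilon_2\cong\Lambda/\fm^{p-1}$, of dimension $\binom{p+1}{3}$. The element $\gamma=c_2\epsilon_1-c_1\epsilon_2$ is homogeneous of degree $\deg\epsilon_2+q-p$, and it maps to zero in $\fc/\fa$. We will bound the dimension of $C/\Lambda\gamma$ by comparing $\gamma$ with $\epsilon_2$.

First we show that $C/\Lambda\gamma$ has finite length. If not, its fiber at some nonzero $\xi\in\overline{\F}_p^3$ has a nonzero linear functional. Let $a_1,a_2$ be the values of this functional on $\epsilon_1,\epsilon_2$. Then $a_1X^p+a_2X^{p^2}$ vanishes at $\ell(\xi)$ for every linear form $\ell$. This polynomial is nonzero and has at most $p$ distinct roots. So the values $\ell(\xi)$ form a line $\F_p\lambda$ with $\lambda\neq0$, and we have $a_2\neq0$ and $a_1=-a_2\lambda^{p^2-p}$. Applying \eqref{eq:remainder} to a form that vanishes at $\xi$ gives $c_0(\xi)=0$. Applying it to a form that does not vanish at $\xi$ then gives
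\[
c_1(\xi)+c_2(\xi)\lambda^{p^2-p}=\lambda^{q-p}\neq0.
\]
The value of the functional on $\gamma$ is $-a_2$ times this number. This is a contradiction.

If $a\in\Lambda$ kills $\gamma$, then $aC$ is a quotient of $C/\Lambda\gamma$, so $aC=0$ by Lemma \ref{lem:depth}. The same argument applies to $\epsilon_2$. Hence $\gamma$ and $\epsilon_2$ have the same annihilator $\fb$, and the Hilbert series satisfy
\begin{equation}\label{eq:hilbert}
H_{C/\Lambda\gamma}(z)-H_{C/\Lambda\epsilon_2}(z)=z^{1-p^2}(1-z^{q-p})H_{\Lambda/\fb}(z).
\end{equation}

For each plane $W$ of linear forms, \eqref{eq:powersums} gives $\sum_{\ell\in\mathcal{A}\cap W}\omega_\ell=\epsilon_0\pm\Delta_W\epsilon_2$, so $\Delta_W\in\fb$. Consider a point $\xi\in\mathbb{P}^2(\overline{\F}_p)$, and let $K$ be the space of $\F_p$-linear forms that vanish at $\xi$. If $\dim K\leq1$, then some plane $W$ meets $K$ trivially, and $\Delta_W(\xi)\neq0$. If $\dim K=2$, then $\xi$ is one of the $p^2+p+1$ rational points. In this case each line $\F_p\ell\subset K$ is $W\cap K$ for some plane $W$, and $\Delta_W$ is a unit multiple of $\ell^{p-1}$ near $\xi$. By Lemma \ref{lem:span}, the subscheme of $\mathbb{P}^2$ defined by $\fb$ has length at most $\binom p2$ at $\xi$.

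The Hilbert function of $\Lambda/\fb$ is therefore eventually a constant $e\leq(p^2+p+1)\binom p2$. Letting $z\to1$ in \eqref{eq:hilbert}, we obtain
\[
\dim\fc/\fa\leq\dim C/\Lambda\gamma\leq\binom{p+1}{3}+(q-p)(p^2+p+1)\binom p2=t_n(3).\qedhere
\]
\end{proof}

\section{The obstruction at odd primes}\label{sec:odd}

In this section we assume that $p$ is odd, $n\geq2$, and $r\geq4$. We exhibit a class that is nonzero at a point where $\G$ has height $2$ and that vanishes at every generic point specializing to it. Define
\[
\delta=x_{e_1}\prod_{a\in\F_p}x_{e_2+ae_1},\qquad
\delta'=x_{e_3}\prod_{a\in\F_p}x_{e_4+ae_3},\qquad
y=\delta^{p-2}\delta'\in Q_V/p.
\]
Thus $\delta$ has one factor for each line in $\langle e_1,e_2\rangle$, and $\delta'$ has one for each line in $\langle e_3,e_4\rangle$. The lowest degree term of $y$ is the form
\[
\bar y=(x_1x_2^p-x_1^px_2)^{p-2}(x_3x_4^p-x_3^px_4)
\]
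of degree $p^2-1$. Let $\fP=(u_1,x_1,\ldots,x_r)\subset Q_V/p$. The quotient by $\fP$ is $R/u_1$, so $\fP$ is prime. Let $S$ be the localization of $Q_V/p$ at $\fP$.

\begin{lemma}\label{lem:nonzero}
The image of $y$ in $S$ is nonzero.
\end{lemma}

\begin{proof}
Let $k$ be the fraction field of $R/u_1$. By \eqref{eq:pseries}, the class $\pser(x_v)$ is congruent to $u_2\ell_v^{p^2-1}$ modulo $p$, $u_1$, and terms of degree at least $p^2$ in the $x_i$. So there is a ring map
\[
Q_V/p\longrightarrow k[x_1,\ldots,x_r]\big/\big((x_1,\ldots,x_r)^{p^2}+(\ell_v^{p^2-1}:v\in V)\big).
\]
It inverts every element outside of $\fP$ and sends $y$ to $\bar y$. It remains to show that $\bar y$ is not a $k$-linear combination of the $\ell_v^{p^2-1}$.

We have $\ell_v^{p^2-1}=(\sum v_ix_i)^{p-1}(\sum v_ix_i^p)^{p-1}$. For multi-indices with $|\alpha|=|\beta|=p-1$, the coefficient of $x^{\alpha+p\beta}$ in this product is $\binom{p-1}{\alpha}\binom{p-1}{\beta}v^{\alpha+\beta}$, and the multinomial coefficients are nonzero. Suppose that $\alpha+\beta=\alpha'+\beta'$ for a second such pair. It follows that, in any linear combination of the $\ell_v^{p^2-1}$, the monomial $x^{\alpha+p\beta}$ occurs if and only if $x^{\alpha'+p\beta'}$ does. Since $p\geq3$, we may take
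\begin{align*}
\alpha&=(p-2,0,1,0),&\beta&=(0,p-2,0,1),\\
\alpha'&=(p-2,1,0,0),&\beta'&=(0,p-3,1,1),
\end{align*}
extended by zeros. The monomial $x^{\alpha+p\beta}=(x_1x_2^p)^{p-2}x_3x_4^p$ has coefficient $1$ in $\bar y$. The monomial $x^{\alpha'+p\beta'}$ is divisible by $x_3^px_4^p$, so it does not occur in $\bar y$.
\end{proof}

\begin{lemma}\label{lem:zero}
The image of $y$ in $S[u_1^{-1}]$ is zero.
\end{lemma}

\begin{proof}
It suffices to show that $y$ vanishes in $(Q_V/p)_\fq$ for each prime $\fq\subseteq\fP$ with $u_1\notin\fq$. The prime $\fq\cap R$ is properly contained in the height one prime $(u_1)$, so it is zero. By Proposition \ref{prop:rank}, $\fq$ is the generic point of some $Y_K$, and hence $\fP\in Y_K$.

Let $j=\dim V/K$. On $Y_K$, the polynomial $\prod_{u\in V/K}(X-x_u)^p$ divides $P(X)$. Reducing modulo $\fP$, we see that $X^{p^{j+1}}$ divides $P(X)$ over $R/u_1$. By \eqref{eq:pseries}, the order of vanishing of $P$ over $R/u_1$ is exactly $p^2$. Thus $j\leq1$.

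It follows that $K$ meets each of the planes $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$ nontrivially. So $\delta$ and $\delta'$ lie in $\fn=(x_v:v\in K)$, and $y\in\fn^{p-1}$. By Lemma \ref{lem:local}, $y$ vanishes in $Q_\phi$ for any $\phi$ lying over $\fq$. The map $(Q_V/p)_\fq\to Q_\phi$ is a flat map of local rings that preserves maximal ideals, so it is injective.
\end{proof}

\begin{prop}\label{prop:odd}
If $p$ is odd, $n\geq2$, and $r\geq4$, then $T_V$ contains a nonzero element killed by $u_1$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:nonzero} and \ref{lem:zero}, multiplication by $u_1$ is not injective on $S$. Hence it is not injective on $Q_V/p\cong D_V/p\oplus T_V$. It is injective on the free $R$-module $D_V/p$.
\end{proof}

\section{The main theorems and the free loop space}\label{sec:main}

We assemble the results above and then apply them to $\Loops^hBA$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
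Part (1) is Proposition \ref{prop:exponent}. By Proposition \ref{prop:reduction}, it suffices to prove the other parts for $T_V$. Its rank is given by Proposition \ref{prop:rank}. If $r\leq1$, then $T_V=0$. If $r\geq2$, then $t_n(r)>0$, since every term is nonnegative and the term $s=r$ is positive. This proves (2). If $n=1$, then $R=\kappa$ is a field and $T_V$ is free. The other cases of (3) are Propositions \ref{prop:two} and \ref{prop:three}. Part (4) is Proposition \ref{prop:odd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:components}]
By Corollary \ref{cor:gluing} and Proposition \ref{prop:rank}, $\Spec Q_V$ is the union of $\Spec D_V$ and the $Y_K$. If $r>n$, then $D_V=0$. If $r\leq n$, then $D_V$ is a domain of characteristic $0$ with $D_V[1/p]=Q_V[1/p]$, so it gives a component of multiplicity one.

Let $\phi$ be an $\Omega$-point of $Y_K$. Each root of $\prod_{v\in V}(X-x_v)$ at $\phi$ has multiplicity $|K|$. So $\phi$ is a level structure if and only if $|K|\leq p$. Thus $Y_K\subseteq\Spec D_V$ if and only if $\dim K\leq1$, and the other $Y_K$ are components. At the generic point of one of these, $D_V$ vanishes, so $Q_V$ and $Q_V/p$ agree there. Proposition \ref{prop:rank} gives the multiplicity.

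If $r\leq1$, then $Q_V=D_V$ is reduced. If $p$ is odd and $r\geq2$, then $Y_V$ has multiplicity greater than one. Suppose that $p=2$. By Proposition \ref{prop:two}, $Q_V/2$ is free over $R$, so it embeds in the product of its localizations at the primes over $(0)$. These have length $\binom ss=1$, so they are fields. Hence $Q_V\subseteq D_V\times Q_V/2$ is reduced.
\end{proof}

Let $I_{Tr}\subseteq E^0(\Loops^hBA)$ be the ideal generated by the transfers along $\Loops^hBA'\to\Loops^hBA$ for proper subgroups $A'\subset A$. It is shown in \cite[Sections 1, 5, and 7]{HS20} that
\[
E^0(\Loops^hBA)/I_{Tr}\cong\prod_{f\colon\lat'\to A}E^0(BA)/I_{\cF_f},
\]
and that the torsion-free quotient of this ring is $\Sect_{\Level(A^*,\G\oplus\qz')}$.

\begin{cor}
Let $A$ have rank $\rho$. The kernel of
\[
E^0(\Loops^hBA)/I_{Tr}\longrightarrow\Sect_{\Level(A^*,\G\oplus\qz')}
\]
is an $E^0/p$-module of rank $(|A|/p^\rho)^{n+h}\,t_{n+h}(\rho)$. It is free if and only if $p=2$, or $n=1$, or $\rho\leq3$.
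\end{cor}

\begin{proof}
The kernel is $\prod_fT_f$. The rank of $A/\im f$ is at most $\rho$, with equality for $f=0$. So everything except the rank formula follows directly from Theorem \ref{thm:main}.

Put $w(s)=\binom{s+p-2}{s}$ for $s\geq2$ and $w(0)=w(1)=0$. The proof of Proposition \ref{prop:rank} shows that
\[
t_n(r)=\sum_{\phi\colon\F_p^r\to\F_p^{n-1}}p^{r-\dim\ker\phi}\,w(\dim\ker\phi).
\]
Each linear map $g\colon A^*[p]\to\qz'[p]\cong\F_p^h$ is the restriction of $f^*$ for $(|A|/p^\rho)^h$ choices of $f$. For such an $f$ we have $V=\ker g$, and $T_f$ has rank $(|A|/p^\rho)^np^{n(\rho-r)}t_n(r)$. Each $\phi\colon V\to\F_p^{n-1}$ has $p^{(n-1)(\rho-r)}$ extensions $\psi$ to $A^*[p]$, and $\ker(g,\psi)=\ker\phi$. Therefore
\[
p^{n(\rho-r)}t_n(r)=\sum_{\psi\colon A^*[p]\to\F_p^{n-1}}p^{\rho-\dim\ker(g,\psi)}\,w(\dim\ker(g,\psi)).
\]
The sum of the right hand side over all $g$ is $t_{n+h}(\rho)$.
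\end{proof}

\begin{example}
If $n=1$ and $r\geq2$, then $D_V=0$ and $Q_V\cong\kappa[x_1,\ldots,x_r]/(x_1,\ldots,x_r)^{p-1}$. For $p=r=2$ and $\kappa=\F_2$, this is the calculation of Hahn recorded in \cite[Example 5.4]{HS20}.
\end{example}

\begin{example}
Let $n=2$. If $p=2$, then
\[
E^0(B(\Z/2)^2)/I_{Tr}\cong(E^0)^{\oplus6}\oplus E^0/2,\qquad
E^0(B(\Z/2)^r)/I_{Tr}\cong(E^0/2)^{\oplus(2^{r+1}-1)}
\]
for all $r\geq3$. If $p=3$, then $E^0(B(\Z/3)^3)/I_{Tr}\cong(E^0/3)^{\oplus238}$, while $E^0(B(\Z/3)^4)/I_{Tr}$ is an $E^0/3$-module that is not free.
\end{example}

\end{document}
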